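\documentclass{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\def\cO{\mathcal O}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cJ{\mathcal J}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fc{\mathfrak c}
\def\fm{\mathfrak m}
\def\bA{{\mathbb A}}
\def\bZ{{\mathbb Z}}
\def\d{\delta}
\def\ra{\rightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{$p$-jets of finite flat group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the $p$-jet spaces mod $p$ of all commutative finite flat group schemes over $W(k)$, for every prime $p$. In the limit the jet rings depend only on the module of invariant differentials and on the integral points. This settles the case of arbitrary $p$-divisible groups, proposed by Buium, who had treated elliptic curves and one-dimensional formal groups. We also find the Dieudonn\'e module of the limit, and we extend the computation to two classes of non-commutative group schemes.
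\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be any prime, $k$ an algebraically closed field of characteristic $p$, $R=W(k)$ its ring of Witt vectors, and $K=R[1/p]$. To a scheme $X$ of finite type over $R$, Buium \cite{char} attached a tower of $p$-adic formal schemes $J^n(X)$, the {\it $p$-jet spaces} of $X$. Write $\cO^n(X)=\cO(J^n(X))$ and $\cO^{\infty}(X)=\varinjlim \cO^n(X)$, and let a bar denote reduction mod $p$. Following \cite{Bu} we put
$$\widetilde{\cO^n(X)}:=\mathrm{Im}\big(\overline{\cO^n(X)}\ra \overline{\cO^{\infty}(X)}\big).$$

For odd $p$, Buium \cite{Bu} computed these rings when $X$ is the kernel of $p^{\nu}$ on an elliptic curve or on a one-dimensional formal group of finite height. He found that $\widetilde{\cO^n(X)}$ is much simpler than the equations of $J^n(X)$ would suggest, and he asked for an extension to arbitrary $p$-divisible groups \cite[Remark 1.3]{Bu}. Later Bertapelle, Mazzari and Saha \cite{BMS} considered the $p$-primary torsion of a smooth commutative formal group scheme of any dimension, over more general bases. They showed that its jet space is an extension of the torsion group by a power of a group of Witt vectors. Their theorem concerns the union of the kernels of all the $p^{\nu}$, and does not give the rings attached to an individual kernel.

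We answer Buium's question, and in fact we need neither $p$-divisibility nor $p\neq 2$. Let $G$ be a finite group scheme over $R$, with identity component $G^0$. Its cotangent module at the identity has finite length, so we can write
\begin{equation}\label{omega}
\omega_G=\bigoplus_{j=1}^d (R/p^{\nu_j}R)\,e_j,\qquad \nu_j\geq 1.
\end{equation}
Below $x,x',x'',\dots$ are $d$-tuples of variables, $x^{(m)}=(x_1^{(m)},\dots,x_d^{(m)})$.

\begin{theorem}\label{main}
Let $G$ be a commutative finite flat group scheme over $R$ and let $n\geq 0$. Then $\widetilde{\cO^n(G)}$ is a product of copies of the ring
\begin{equation}\label{ring}
\frac{k[x,x',\dots,x^{(n)}]}{\big((x_j^{(m)})^{p^{\nu_j}};\ 1\leq j\leq d,\ 0\leq m\leq n\big)},
\end{equation}
indexed by the image of $G(R)$ in $G(R/p^{n+1}R)$. Unless $p=2$ and $n=0$, this image is isomorphic to $G(R)$.
\end{theorem}

The isomorphisms are compatible with varying $n$. We also compute the rings before passing to the limit. Let $G_{(n)}$ be the subgroup scheme of $\overline{G^0}$ of all points whose image in $\overline{G^0/p^rG^0}$ is killed by the $r$-th iterate of Frobenius for each $r\leq n$.

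\begin{theorem}\label{level}
For $G$ as in Theorem \ref{main} and $n\geq 1$, the ring $\overline{\cO^n(G)}$ is a finite product of copies of
\begin{equation}\label{ringn}
\frac{\cO(G_{(n)})[x',\dots,x^{(n)}]}{\big((x_j^{(m)})^{p^{\nu_j}};\ 1\leq j\leq d,\ 1\leq m\leq n-\nu_j\big)}.
\end{equation}
If $p$ is odd the copies are indexed by the image of $G(R/p^{n+1}R)$ in $G(k)$. If $n\geq\max\nu_j$ then $\cO(G_{(n)})=k[x]/(x_1^{p^{\nu_1}},\dots,x_d^{p^{\nu_d}})$.
\end{theorem}

Now let $\cG$ be a $p$-divisible group over $R$, whose connected part $\cF$ has dimension $d$ and height $h$. Let $\theta\in\cG(k)$ have order $p^{\nu_0}$, and lift it to $\tilde\theta\in\varprojlim \cG(R/p^mR)$. The class
$$q(\theta):=p^{\nu_0}\tilde\theta\in \cF(pR)/p^{\nu_0}\cF(pR)$$
does not depend on the lift. It takes the place of the Serre--Tate parameter. For $\nu\geq\max\{\nu_0,1\}$ let $\cG[p^{\nu}]_{\theta}$ be the connected component of $\cG[p^{\nu}]$ containing $\theta$.

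\begin{theorem}\label{BT}
Assume $p$ is odd.

1) If $q(\theta)\neq 0$ then $\widetilde{\cO^n(\cG[p^{\nu}]_{\theta})}=0$.

2) If $q(\theta)=0$ then
$$\widetilde{\cO^n(\cG[p^{\nu}]_{\theta})}\simeq
\frac{k[x,x',\dots,x^{(n)}]}{\big((x_j^{(m)})^{p^{\nu}};\ 1\leq j\leq d,\ 0\leq m\leq n\big)}.$$

3) For $1\leq n\leq\nu$, the ring $\overline{\cO^n(\cF[p^{\nu}])}$ is a polynomial ring in $dn$ variables over the ring of the kernel of $F^n\circ[p^{\nu-n}]$ on $\overline{\cF}$, where $F$ is the Frobenius. This kernel has order $p^{dn+h(\nu-n)}$.
\end{theorem}

For $d=1$, assertions 1 and 2 contain Theorems 1.1 and 1.2 of \cite{Bu}. Assertion 3 shows that, for formal groups, the exponent $\mu\geq\nu$ left undetermined in \cite[Theorem 8.3]{Bu} is $\mu=n+h(\nu-n)$.

The ring (\ref{ring}) remembers little about $G$, but its group law remembers more. Let $\widetilde J^n(G)$ be the identity component of the finite group scheme $\Spec\widetilde{\cO^n(G)}$. Let $M$ be the contravariant Dieudonn\'e module of $\overline{G^0}$, and let $\lambda:\omega_G\ra M$ be Fontaine's map, recalled in Section \ref{secD}.

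\begin{theorem}\label{dieu}
For $G$ as in Theorem \ref{main}, the Dieudonn\'e module of $\widetilde J^n(G)$ is obtained from $M$ by adjoining generators $u_1,\dots,u_d$ subject to the relations
$$V^nu_j=\lambda(e_j),\qquad F^{\nu_j}u_j=0.$$
\end{theorem}

Finally, commutativity can often be dropped.

\begin{theorem}\label{noncom}
The conclusion of Theorem \ref{main} holds for a finite, not necessarily commutative, group scheme $G$ over $R$ in each of the following cases:

1) $G$ is flat and the geometric generic fiber of $G^0$ has nilpotency class less than $p$;

2) $\nu_1=\dots=\nu_d$ (here $G$ need not be flat).
\end{theorem}

\begin{remark}
Flatness cannot be removed from Theorem \ref{main}; see Example \ref{nonflat}. We do not know whether Theorem \ref{main} holds for every non-commutative finite flat $G$. By Theorem \ref{general} it would suffice to find on $G^0$ coordinates that are adapted in the sense of Definition \ref{adapted}.
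\end{remark}

The proofs use the filtration by the ideals $I^{[p^{\nu}]}$ introduced in \cite{Bu}. Rather than following this filtration through the iterates of the $p$-derivation, we evaluate it on Witt vectors (Sections 2 and 3). Nakayama's lemma then computes the jets as soon as the equations of $G^0$ have a certain shape (Section 4). For a $p$-divisible group all coordinates give equations of this shape. When the $\nu_j$ are unequal the coordinates have to be constructed, and we do this in Section 5 by means of Raynaud's theorem on prolongations. Sections 6, 7 and 8 contain the proofs of Theorems \ref{BT}, \ref{dieu} and \ref{noncom}.

\section{Review of $p$-jets and Witt vectors \cite{char,BPS}}

Let $\phi$ be the Frobenius automorphism of $R$. Extend it to $R[x,x',x'',\dots]$ by $\phi(x_j^{(m)})=(x_j^{(m)})^p+px_j^{(m+1)}$, and put $\d f=(\phi(f)-f^p)/p$. If $X=\Spec R[x]/(f)$ for a tuple $f$, then $\cO^n(X)$ is the $p$-adic completion of
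$$R[x,\dots,x^{(n)}]/(f,\d f,\dots,\d^nf).$$
The functor $J^n$ commutes with products and with open immersions, so it takes group schemes to groups.

For a $k$-algebra $B$ let $W_{n+1}(B)$ be the $R$-algebra of Witt vectors $\xi=(\xi_0,\dots,\xi_n)$. For $X$ affine there are functorial bijections, compatible with varying $n$,
\begin{equation}\label{adj}
\Hom_k(\overline{\cO^n(X)},B)=X(W_{n+1}(B));
\end{equation}
see \cite{borger} and \cite[Section 2]{BPS}. For $X=\bA^1$ the function $\xi\mapsto\xi_m$ is $x^{(m)}$ plus a polynomial in $x,\dots,x^{(m-1)}$ without constant term. Hence in characteristic $p$, for all $m$ and $\nu$,
\begin{equation}\label{coords}
(\xi_0^{p^{\nu}},\dots,\xi_m^{p^{\nu}})=(x^{p^{\nu}},\dots,(x^{(m)})^{p^{\nu}})
\end{equation}
as ideals. If $X=\Spec R[[x]]/I$ is finite over $R$, we view it as a closed subscheme of $\bA^d$. Then $X(W_{n+1}(B))$ consists of the tuples $\xi=(\xi_1,\dots,\xi_d)$ such that the components $\xi_{j,0}$ are nilpotent and $f(\xi)=0$ for all $f\in I$.

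We will use the standard identities
\begin{gather*}
p\xi=(0,\xi_0^p,\xi_1^p,\dots),\qquad (V\eta)^a=p^{a-1}V(\eta^a),\\
V^i[b]\cdot V^l[c]=V^{i+l}[b^{p^l}c^{p^i}],
\end{gather*}
where $[\ ]$ is the Teichm\"uller map. For an ideal $\fb\subset B$ let $W_{n+1}(\fb)$ be the ideal of vectors with all components in $\fb$. If $\fm\fb=0$ then $W_{n+1}(\fm)W_{n+1}(\fb)=0$. If $\fb^2=0$ then addition in $W_{n+1}(\fb)$ is componentwise, and $c\,V^i[b]=V^i[\overline{c}^{\,p^i}b]$ for $c\in R$ and $b\in\fb$.

\section{Filtrations and Witt vectors}

For an ideal $I$ in a ring, let $I^{[p^{\nu}]}$ be the ideal generated by the elements $p^if^{p^{\nu-i}}$ with $f\in I$ and $0\leq i\leq\nu$. These ideals decrease with $\nu$. The next lemma is essentially \cite[Lemma 3.1]{Bu}.

\begin{lemma}\label{filt}
\

1) In the definition of $I^{[p^{\nu}]}$ it is enough to let $f$ run through a set of generators of $I$.

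2) $(I^{[p^a]})^{[p^b]}\subset I^{[p^{a+b}]}$.
\end{lemma}

\begin{proof}
Let $I_{\nu}$ be the ideal obtained from a given set of generators. Write $g\in I_{\nu}$ as $\sum u_t$, where each $u_t$ is a multiple of some $p^if^{p^{\nu-i}}$. Then $pg\in I_{\nu+1}$ and $g^p\in\sum u_t^p+pI_{\nu}\subset I_{\nu+1}$. By induction $(I_a)^{[p^b]}\subset I_{a+b}$. The case $a=0$ gives 1, and then 2 follows.
\end{proof}

\begin{lemma}\label{witt}
Let $n\geq\nu\geq1$ and $\xi\in W_{n+1}(B)$. Let $\fb\subset B$ be an ideal containing $\xi_0^{p^{\nu}},\dots,\xi_{n-\nu}^{p^{\nu}}$.

1) $p^i\xi^{p^{\nu-i}}\in W_{n+1}(\fb)$ for $0\leq i\leq\nu$.

2) If the $\xi_m$ all lie in an ideal $\fm$ with $\fm\fb=0$, then $p^i\xi^{p^{\nu-i}}=V^i[\xi_0^{p^{\nu}}]$ for $0\leq i<\nu$.
\end{lemma}

\begin{proof}
The case $i=\nu$ follows from $p^{\nu}\xi=(0,\dots,0,\xi_0^{p^{\nu}},\dots,\xi_{n-\nu}^{p^{\nu}})$. Let $s=\nu-i\geq 1$, and write $\xi=[\xi_0]+V\eta$ with $\eta\in W_n(B)$. Then $p^{\nu}\eta\in W_n(\fb)$. For $1\leq a\leq p^s$ the integer $\binom{p^s}{a}p^{a-1}$ has valuation $s-v_p(a)+a-1\geq s$; write it as $p^sc_a$. The binomial formula gives
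$$p^i\xi^{p^s}=V^i[\xi_0^{p^{\nu}}]+\sum_{a=1}^{p^s}c_a\,[\xi_0]^{p^s-a}\,V\big(\eta^{a-1}\cdot p^{\nu}\eta\big).$$
This proves 1. Since $p^s\geq 2$, each term of the sum contains a factor $[\xi_0]$ or a factor $\eta$ in addition to $p^{\nu}\eta$. Under the hypothesis of 2 the term therefore vanishes.
\end{proof}

\section{$p$-jets in adapted coordinates}

Fix $\nu_1,\dots,\nu_d\geq1$ and consider the ideal
$$\cJ:=\sum_{j=1}^d (x_j)^{[p^{\nu_j}]}=\big(p^ix_j^{p^{\nu_j-i}};\ 1\leq j\leq d,\ 0\leq i\leq\nu_j\big)\subset R[[x]].$$

\begin{definition}\label{adapted}
Let $X=\Spec R[[x]]/I$ be finite over $R$. The coordinates $x$ are {\it adapted}, with exponents $\nu_1,\dots,\nu_d$, if $I\subset\cJ$ and $I$ contains series $f_1,\dots,f_d$ with $f_j\equiv p^{\nu_j}x_j$ mod $(x)^2$. If $X$ is a group scheme we also require the origin to be the identity.
\end{definition}

For such coordinates the cotangent module at the origin is $\bigoplus R/p^{\nu_j}R$. We can write
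\begin{equation}\label{expand}
f_j=\sum_{l=1}^d\sum_{i=0}^{\nu_l}g_{jli}\,p^ix_l^{p^{\nu_l-i}},\qquad g_{jli}\in R[[x]].
\end{equation}
Comparison of linear terms shows that $g_{jl\nu_l}(0)$ is $1$ for $l=j$ and $0$ for $l\neq j$.

By an {\it infinitesimal point} of $\overline{J^n(\bA^d)}$ we mean a tuple $\xi\in W_{n+1}(\fm)^d$, where $\fm$ is the maximal ideal of a finite local $k$-algebra $B$.

\begin{proposition}\label{key}
Let $x$ be adapted coordinates on $X$ and let $n\geq\max\nu_j$. Let $Z^n\subset\overline{J^n(\bA^d)}$ be defined by the equations
$$(x_j^{(m)})^{p^{\nu_j}}=0,\qquad 1\leq j\leq d,\quad 0\leq m\leq n-\nu_j.$$
Then $Z^n\subset\overline{J^n(X)}$, and these two schemes have the same infinitesimal points.
\end{proposition}

\begin{proof}
For $\xi\in W_{n+1}(B)^d$ let $\fb\subset B$ be generated by the $\xi_{j,m}^{p^{\nu_j}}$ with $m\leq n-\nu_j$. By (\ref{coords}), $\xi$ is a point of $Z^n$ if and only if $\fb=0$. In that case $\cJ$ vanishes at $\xi$ by Lemma \ref{witt}, and hence so does $I$.

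Conversely, let $\xi$ be an infinitesimal point with $f_j(\xi)=0$ for all $j$. We must show that $\fb=0$. By Nakayama's lemma we may divide $B$ by $\fm\fb$, and so assume $\fm\fb=0$. Then $\fb^2=0$. Since $g_{jli}(\xi)-g_{jli}(0)\in W_{n+1}(\fm)$, equation (\ref{expand}) and Lemma \ref{witt} give
\begin{equation}\label{lin}
0=p^{\nu_j}\xi_j+\sum_{l=1}^d\sum_{i<\nu_l}g_{jli}(0)\,V^i[\xi_{l,0}^{p^{\nu_l}}].
\end{equation}
All terms lie in $W_{n+1}(\fb)$, where addition is componentwise. The component of index $\nu_j$ in (\ref{lin}) shows that $\xi_{j,0}^{p^{\nu_j}}$ is a $k$-linear combination of the $\xi_{l,0}^{p^{\nu_l}}$ with $\nu_l>\nu_j$. By descending induction on $\nu_j$, all the $\xi_{j,0}^{p^{\nu_j}}$ vanish. Now (\ref{lin}) reads $p^{\nu_j}\xi_j=0$ for all $j$, which means $\fb=0$.
\end{proof}

\begin{lemma}\label{val}
In adapted coordinates, let $\xi\in(pR)^d$ if $p$ is odd, and $\xi\in(4R)^d$ if $p=2$. Then $\min_j v_p(f_j(\xi))=\min_j v_p(p^{\nu_j}\xi_j)$.
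\end{lemma}

\begin{proof}
We may assume $\xi\neq0$. Call the right-hand side $c$. For $s\geq1$ we have $(p^s-1)v_p(\xi_l)>s$, so $v_p(p^{\nu_l-s}\xi_l^{p^s})>c$ for $1\leq s\leq\nu_l$. By (\ref{expand}), $f_j(\xi)\equiv p^{\nu_j}\xi_j$ mod $p^{c+1}$.
\end{proof}

\begin{lemma}\label{comp}
Let $H\subset\overline{J^n(\bA^d)}$ be a closed subscheme which is a $k$-group scheme with the origin as identity. Let $Z\subset H$ be an irreducible closed subscheme with the same infinitesimal points. Then $Z$ is the identity component $H^0$.
\end{lemma}

\begin{proof}
The two schemes have the same completed local ring at the identity, so they agree on a neighborhood of it. The scheme $H^0$ is irreducible, and by homogeneity it has no embedded points. The ideal of $Z$ in $\cO(H^0)$ vanishes on a non-empty open set, so it is zero.
\end{proof}

\begin{theorem}\label{general}
Let $G$ be a finite group scheme over $R$, not necessarily flat or commutative. If $G^0$ has adapted coordinates, then the conclusion of Theorem \ref{main} holds for $G$.
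\end{theorem}

\begin{proof}
By (\ref{adj}), a point of $\Spec\overline{\cO^{\infty}(G)}$ with values in an algebraically closed field $k'\supset k$ is an $R$-homomorphism $\cO(G)\ra W(k')$. Its image is finite over $R$. Since $k$ is algebraically closed and $p$ is a uniformizer of $W(k')$, the image is $R$. Thus $\overline{\cO^{\infty}(G)}$ has finitely many primes, all of them $k$-rational, and they correspond to the elements of $G(R)$. So $\overline{\cO^{\infty}(G)}$ is the product of its local rings $\cO_g$, $g\in G(R)$.

By Proposition \ref{key} and Lemma \ref{comp}, $Z^n$ is the identity component of $\overline{J^n(G)}$ for all large $n$. Passing to the limit, the local ring at the identity is
$$\cO_1=k[x,x',x'',\dots]\big/\big((x_j^{(m)})^{p^{\nu_j}};\ 1\leq j\leq d,\ m\geq0\big).$$
For every $n\geq 0$ the image of $\overline{\cO^n(G)}$ in $\cO_1$ is generated by $x,\dots,x^{(n)}$, so it is the ring (\ref{ring}).

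Let $g\in G(R)$ and let $g_n$ be its image in $G(R/p^{n+1}R)=\overline{J^n(G)}(k)$. The kernel of $\overline{\cO^n(G)}\ra\cO_g$ is the translate by $g_n$ of the kernel of $\overline{\cO^n(G)}\ra\cO_1$. It therefore depends only on $g_n$, and it is primary for the maximal ideal of $g_n$. The Chinese remainder theorem gives the asserted product.

Finally, unless $p=2$ and $n=0$, Lemma \ref{val} applies to any $g$ with $g_n=1$, and shows that $g=1$.
\end{proof}

\section{$p$-jets of commutative finite flat group schemes}

In this section $G=\Spec A$ is connected, commutative, finite and flat over $R$, and $\fa$ is its augmentation ideal. We keep the notation (\ref{omega}). Recall that $\overline{A}\simeq k[y]/(y_1^{p^{h_1}},\dots,y_d^{p^{h_d}})$ with all $h_j\geq1$ \cite[14.4]{Wat}.

\begin{lemma}\label{gen}
Let $A=R[[x]]/I$, where $x_j$ maps to an element of $\fa$ with class $e_j$ in $\omega_G$. Then any $f_1,\dots,f_d\in I$ with $f_j\equiv p^{\nu_j}x_j$ mod $(x)^2$ generate $I$.
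\end{lemma}

\begin{proof}
The ring $\overline A$ is a complete intersection and $A$ is flat, so $I$ has $d$ generators $g_1,\dots,g_d$. Write $f=Ug$ with $U$ a square matrix over $R[[x]]$. The linear parts of the $f_j$ and those of the $g_j$ are two bases of the kernel of $R^d\ra\omega_G$. So $U(0)$ is invertible, and so is $U$.
\end{proof}

We need the following result of Raynaud \cite[Proposition 3.3.2]{Ray}. A simple commutative $K$-group scheme of $p$-power order has at most one finite flat prolongation over $R$, except that for $p=2$ it may have two, one \'etale and one multiplicative. In every case it has at most one connected prolongation.

\begin{lemma}\label{ray}
For $r\geq0$ the map $[p^r]:G\ra G$ is faithfully flat onto a finite flat subgroup $p^rG$. If $G_r:=G/p^rG$, then $\omega_{G_r}\ra\omega_G$ is injective, with image $\omega_G[p^r]$.
\end{lemma}

\begin{proof}
Let $H$ and $p^rG$ be the closures in $G$ of the kernel and the image of $[p^r]$ on the generic fiber. The induced map $G/H\ra p^rG$ is an isomorphism on generic fibers. Filter both sides by the closures of a composition series of the generic fiber. The graded pieces are connected, so by Raynaud's result the map is an isomorphism on each of them. Hence it is an isomorphism.

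The functor $\omega$ takes short exact sequences of finite flat group schemes over $R$ to short exact sequences. Indeed, the co-Lie complexes form an exact triangle \cite[VII.3.1]{Ill}, and each of them is represented by a square Jacobian matrix that is invertible over $K$, so has no $H^{-1}$. Thus $\omega_{G_r}$ is the kernel of $\omega_G\ra\omega_{p^rG}$. Following this map by the injection $\omega_{p^rG}\ra\omega_G$ induced by $[p^r]$ gives multiplication by $p^r$.
\end{proof}

Write $A_r=\cO(G_r)\subset A$, with augmentation ideal $\fa_r$. By Lemma \ref{ray} we can choose
\begin{equation}\label{choice}
t_j\in\fa_{\nu_j}\quad\text{with class $e_j$ in $\omega_G$}.
\end{equation}
For $r\geq0$ put $t_{r,j}=t_j$ if $\nu_j\leq r$, and $t_{r,j}=[p^{\nu_j-r}]^*t_j$ if $\nu_j>r$. Then $t_{r,j}\in\fa_r$, and in particular $t_{0,j}=0$. For $r\geq1$ the classes of $t_{r,1},\dots,t_{r,d}$ form a minimal system of generators of $\omega_G[p^r]=\omega_{G_r}$. So $y_j\mapsto t_{r,j}$ defines a surjection $R[[y]]\ra A_r$.

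\begin{proposition}\label{exist}
The presentation $A=R[[x]]/I$ given by $x_j\mapsto t_j$ is adapted. Moreover $\fa_r^{[p^r]}\subset\cJ A$ for all $r\geq1$.
\end{proposition}

\begin{proof}
Let $r\geq1$. Since $[p]^*t_{r,j}-pt_{r,j}\in\fa_r^2$, we can lift $[p]^*t_{r,j}$ to a series $Q_{r,j}\in py_j+(y)^2$. The Frobenius kernel of $\overline{G_r}$ is $\Spec k[y]/(y_1^p,\dots,y_d^p)$, and it is killed by $p$. Hence $\overline{Q_{r,j}}\in(y_1^p,\dots,y_d^p)$, and so $Q_{r,j}\in(y)^{[p]}$. Let $Q^{\circ a}_{r,j}$ be the $j$-th component of the $a$-th iterate of the tuple $(Q_{r,1},\dots,Q_{r,d})$. It lifts $[p^a]^*t_{r,j}$, it has linear part $p^ay_j$, and by Lemma \ref{filt} it lies in $(y)^{[p^a]}$.

By descending induction on $r\geq0$ define tuples $Y_r=(Y_{r,1},\dots,Y_{r,d})$ in $R[[x]]$ as follows:
$$Y_{r,j}=\begin{cases}
x_j & \text{if $\nu_j\leq r$},\\
Q^{\circ(\nu_j-r)}_{\nu_j,\,j}(Y_{\nu_j}) & \text{if $\nu_j>r$}.
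\end{cases}$$
Then $Y_{r,j}$ lifts $t_{r,j}$, and for $\nu_j>r$ its linear part is $p^{\nu_j-r}x_j$. We claim that
\begin{equation}\label{claim}
(Y_r)^{[p^r]}\subset\cJ,
\end{equation}
where $(Y_r)$ is the ideal generated by the tuple. By Lemma \ref{filt} it suffices to treat each generator $Y_{r,j}$ separately. If $\nu_j\leq r$ then $(x_j)^{[p^r]}\subset(x_j)^{[p^{\nu_j}]}\subset\cJ$. If $\nu_j>r$ then $Y_{r,j}\in(Y_{\nu_j})^{[p^{\nu_j-r}]}$, so
$$(Y_{r,j})^{[p^r]}\subset(Y_{\nu_j})^{[p^{\nu_j}]}\subset\cJ$$
by Lemma \ref{filt} and descending induction. This proves (\ref{claim}).

For $r\geq1$, (\ref{claim}) gives the last assertion. For $r=0$ it says that the series $f_j:=Y_{0,j}$ lie in $\cJ$. They lift $t_{0,j}=0$ and have linear parts $p^{\nu_j}x_j$, so by Lemma \ref{gen} they generate $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{exist} to $G^0$, and then Theorem \ref{general}.
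\end{proof}

\begin{proof}[Proof of Theorem \ref{level}]
The connected components of the group scheme $\overline{J^n(G)}$ are translates of each other. To compute the identity component we may assume $G$ connected.

Put $\mu_j=\min\{n,\nu_j\}$. The group $G_n$ has exponents $\mu_j$, and the functions $t_{n,j}\in\fa_{\mu_j}$ satisfy (\ref{choice}) for $G_n$. So they are adapted coordinates on $G_n$. Let $g_1,\dots,g_d\in R[[y]]$ be equations of $G_n$ with linear parts $p^{\mu_j}y_j$. The series $g_j(Y_n)$ lie in $I$ and have linear parts $p^{\nu_j}x_j$, so they generate $I$ by Lemma \ref{gen}. Consequently a tuple $\xi\in W_{n+1}(B)^d$ with nilpotent $\xi_{j,0}$ is a point of $G$ if and only if $Y_n(\xi)$ is a point of $G_n$.

Since $n\geq\max\mu_j$, Proposition \ref{key} applies to $G_n$. It shows that the last condition follows from the equations
\begin{equation}\label{eqZ}
\begin{array}{ll}
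\xi_{j,m}^{p^{\nu_j}}=0 & \text{for $\nu_j\leq n$ and $0\leq m\leq n-\nu_j$},\\[1mm]
\overline{Y_{n,j}}(\xi_{1,0},\dots,\xi_{d,0})^{p^n}=0\quad & \text{for $\nu_j>n$},
\end{array}
\end{equation}
and is equivalent to them for infinitesimal points.

Among these, the equations that involve only the $\xi_{j,0}$ generate the ideal
$$\fc=\big(\overline{Y_{n,j}}^{\,p^{\mu_j}};\ 1\leq j\leq d\big)\subset k[[x]].$$
It contains $\overline I$, because the $\overline{g_j}$ lie in $(y_1^{p^{\mu_1}},\dots,y_d^{p^{\mu_d}})$. On the other hand, the ideal of $G_{(n)}$ in $\overline A$ is generated by the $a^{p^r}$ with $a\in\fa_r$ and $1\leq r\leq n$. This ideal contains $\fc\overline A$, since $t_{n,j}\in\fa_{\mu_j}$. It is contained in $\fc\overline A$ by the last assertion of Proposition \ref{exist}, applied to $G_n$. Hence $k[[x]]/\fc=\cO(G_{(n)})$. If $n\geq\max\nu_j$ then $Y_n=x$, which gives the stated form of this ring.

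By (\ref{coords}), the scheme $Z$ defined by (\ref{eqZ}) is the spectrum of (\ref{ringn}). It is irreducible, so by Lemma \ref{comp} it is the identity component of $\overline{J^n(G)}$.

If $p$ is odd, Lemma \ref{val} shows that each point $\xi\in G(R/p^{n+1}R)$ satisfies $p^{\nu_j}\xi_j=0$ for all $j$, and so lies on $Z$. Thus $\overline{J^n(G)}$ is connected when $G$ is. For general $G$ the components are therefore indexed by $G(R/p^{n+1}R)/G^0(R/p^{n+1}R)$, which is the image of $G(R/p^{n+1}R)$ in $G(k)$.
\end{proof}

\section{$p$-jets of $\cG[p^{\nu}]$}

We keep the notation of Theorem \ref{BT}. By \cite{Tate}, $\cF$ is a formal Lie group, say with coordinates $x_1,\dots,x_d$. The group $G=\cG[p^{\nu}]$ has $G^0=\cF[p^{\nu}]$ and $\omega_G=(R/p^{\nu}R)^d$. Since $p^{\nu}G^0=0$, the restrictions of the $x_j$ satisfy (\ref{choice}). So they are adapted coordinates for all $\nu$ at once.

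\begin{proof}[Proof of Theorem \ref{BT}]
The factor of $\widetilde{\cO^n(G)}$ attached to $g\in G(R)$ in Theorem \ref{main} belongs to the component of $G$ containing $g$. As $p$ is odd, $G(R)\ra G(k)$ is injective. So $\widetilde{\cO^n(G_{\theta})}$ is the ring (\ref{ring}) if $\theta$ lifts to $G(R)$, and is zero otherwise.

The same injectivity, for all $\nu$, shows that $\cF(pR)$ has no $p$-torsion. The point $\theta$ lifts to $G(R)$ if and only if $p^{\nu}(\tilde\theta+z)=0$ for some $z\in\cF(pR)$. This is equivalent to $p^{\nu_0}\tilde\theta+p^{\nu_0}z=0$, so such a $z$ exists if and only if $q(\theta)=0$. This proves 1 and 2.

For $n\leq\nu$ the ideal $\fc$ above is generated by the $p^n$-th powers of the reductions of the $[p^{\nu-n}]^*x_j$. So $G_{(n)}$ is the kernel of $F^n\circ[p^{\nu-n}]$, an isogeny of degree $p^{dn}p^{h(\nu-n)}$. There are no further relations in (\ref{ringn}), and 3 follows.
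\end{proof}

\begin{remark}
For an ordinary elliptic curve with Serre--Tate parameter $q$ and for $\theta=i/p^{\nu_0}$, the invariant $q(\theta)$ is the class of $q^i$ mod $1+p^{\nu_0+1}R$. This gives the criterion of \cite[Theorem 1.1]{Bu}. For $p=2$ and $n\geq1$, Theorem \ref{main} says that $\widetilde{\cO^n(G_{\theta})}$ is a product of copies of (\ref{ring}), one for each point of $G_{\theta}(R)$. For instance $\mu_2$ gives two copies.
\end{remark}

\section{Dieudonn\'e modules of $p$-jets}\label{secD}

We write $M(\ )$ for the contravariant Dieudonn\'e functor on commutative connected formal groups over $k$. It takes closed immersions to surjections and faithfully flat maps to injections. A finite group of order $p^a$ gives a module of length $a$ on which $F$ is nilpotent.

We use Fontaine's description of $M(\overline{\cH})$ for a commutative formal Lie group $\cH$ over $R$ with coordinates $z$; see \cite[III.6 and IV.1]{Fon}, and also \cite[Section 5]{Katz}. Functorially in $\cH$, it is the module of all $f\in K[[z]]$ such that
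$$f(0)=0,\qquad \partial f/\partial z_i\in R[[z]],\qquad f(z+_{\cH}w)-f(z)-f(w)\in pR[[z,w]],$$
taken modulo those in $pR[[z]]$. The operator $F$ is injective, and it is induced by any lift of Frobenius on $R[[z]]$ that extends $\phi$ and preserves $(z)$. The map $f\mapsto df(0)$ identifies $M(\overline{\cH})/FM(\overline{\cH})$ with the cotangent space of $\overline{\cH}$.

Let $G$ be connected, commutative, finite and flat. It embeds in an abelian scheme \cite[Th\'eor\`eme 3.1.1]{BBM}, so it is the kernel of an isogeny $\cH\ra\cH_1$ of formal Lie groups. Then $\omega_G$ is the cokernel of $\omega_{\cH_1}\ra\omega_{\cH}$. For $l\in\omega_{\cH}$ let $\log_l\in K[[z]]$ be the additive series with differential $l$ at the origin. Restricting its class to $\overline G$ defines the map
$$\lambda:\omega_G\ra M=M(\overline G).$$
Its image spans $M/FM$. The proof below uses the series $p^{-m}\phi^m(\log_l)$, as in the construction of $\d$-characters in \cite{char}.

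\begin{proof}[Proof of Theorem \ref{dieu}]
We may assume $G$ connected. Let $\cH^m$ be the formal completion at the identity of the $m$-th jet space of the abelian scheme. It is a formal Lie group with coordinates $z,z',\dots,z^{(m)}$, and $\widetilde J^m(G)$ is a closed subgroup of $\overline{\cH^m}$.

The series $\psi_m(l):=p^{-m}\phi^m(\log_l)$ is additive on $\cH^m$. Its differential is integral, because the pull-back of an integral $1$-form by $\phi$ is divisible by $p$. So it defines a class in $M(\overline{\cH^m})$. If $l=\sum c_i\,dz_i$, the linear part of $\psi_m(l)$ is $\sum\phi^m(c_i)z_i^{(m)}$. Hence the $\psi_m(l)$ with $m\leq n$ span $M(\overline{\cH^n})$ mod $F$.

On $\cH^{m+1}$ choose a lift of Frobenius that agrees with $\phi$ on $z,\dots,z^{(m)}$. It gives $F\psi_m(l)=p\psi_{m+1}(l)$. As $F$ is injective and $FV=p$, we get $V\psi_{m+1}(l)=\psi_m(l)$.

Lift $e_j$ to $l_j\in\omega_{\cH}$. Let $u_{j,m}$ be the restriction of $\psi_m(l_j)$, viewed in the increasing union of the modules $M(\widetilde J^n(G))$. If $l$ comes from $\omega_{\cH_1}$ then $\psi_m(l)$ restricts to zero. This has two consequences: the $u_{j,m}$ with $m\leq n$ generate $M(\widetilde J^n(G))$, and $p^{\nu_j}u_{j,m}=0$ for all $m$. Therefore
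$$V^nu_{j,n}=u_{j,0}=\lambda(e_j),\qquad
F^{\nu_j}u_{j,n}=F^{\nu_j}V^{\nu_j}u_{j,n+\nu_j}=0.$$
So if $P$ is the module described in the theorem, $u_j\mapsto u_{j,n}$ defines a surjection $P\ra M(\widetilde J^n(G))$.

The module $P$ is generated by the $u_j$, so $F$ is nilpotent on it. Since the $\lambda(e_j)$ span $M/FM$, the $V^mu_j$ with $0\leq m\leq n$ span $P/FP$. Thus $F^iP/F^{i+1}P$ is spanned by the $F^iV^mu_j$ with $m\leq n$ and $\nu_j>i$. It follows that $P$ has length at most $(n+1)\sum\nu_j$. By Theorem \ref{main} this is the length of $M(\widetilde J^n(G))$, so the surjection is an isomorphism.
\end{proof}

\begin{example}
The groups $\mu_p$ and $E[p]$, for $E$ supersingular, give the same ring (\ref{ring}). In both cases the Dieudonn\'e module has one generator $u$ with $Fu=0$. The remaining relation is $V^{n+1}u=V^nu$ for $\mu_p$, and $V^{n+1}u=0$ for $E[p]$.
\end{example}

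\section{$p$-jets of non-commutative group schemes}

By Theorem \ref{general}, the two propositions below imply Theorem \ref{noncom}.

\begin{proposition}
A connected finite flat group scheme $G$ over $R$ whose geometric generic fiber has nilpotency class less than $p$ has adapted coordinates.
\end{proposition}

\begin{proof}
The geometric generic fiber is a finite $p$-group. By Lazard's correspondence \cite{Laz}, there is a group word $w$ such that $a+b:=w(a,b)$ is a commutative group law on it, with the same identity and inverses. The word defines a morphism $G\times G\ra G$. The axioms of a commutative group hold on the generic fiber, so by flatness they hold over $R$. The existence of adapted coordinates depends only on the pointed scheme $G$, so Proposition \ref{exist} applies.
\end{proof}

The next argument is modeled on the classical proof of the structure theorem for Hopf algebras in characteristic $p$.

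\begin{proposition}
Let $G=\Spec A$ be a connected finite group scheme over $R$ with $\omega_G\simeq(R/p^{\nu}R)^d$. Then any minimal system of generators of the augmentation ideal $\fa$ is a system of adapted coordinates.
\end{proposition}

\begin{proof}
Write $A=R[[x]]/I$. The linear parts of the elements of $I$ form the module $\bigoplus p^{\nu}Rx_j$, so we only need to show that $I\subset\cJ$. Here $\cJ=(x)^{[p^{\nu}]}$. By Lemma \ref{filt}, the comultiplication $\Delta$ descends to $A':=A/\fa^{[p^{\nu}]}$. We must prove that the surjection $T:=R[[x]]/\cJ\ra A'$ is injective.

The ring $T$ is graded:
$$T=R\oplus\bigoplus_{\alpha\neq0}(R/p^{w(\alpha)}R)\,x^{\alpha},$$
where $w(\alpha)=\max\{\nu-r,0\}$ if $p^r\leq\max_j\alpha_j<p^{r+1}$. Suppose the kernel is non-zero. Choose $f\neq 0$ in it whose lowest homogeneous part $\sum c_{\alpha}x^{\alpha}$ has the least possible degree $N$. Then $N\geq2$, and $T/(x)^{a+1}=A'/\fa^{a+1}A'$ for $a<N$.

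For $a,b\geq1$ with $a+b=N$, consider the relation $\Delta f=0$ in $T/(x)^{a+1}\otimes T/(x)^{b+1}$. Terms of total degree greater than $N$ vanish in this ring, and $\Delta x_j\equiv x_j\otimes1+1\otimes x_j$ mod $\fa\otimes\fa$. Looking at the coefficient of $x^{\beta}\otimes x^{\alpha-\beta}$ we obtain
\begin{equation}\label{binom}
c_{\alpha}\binom{\alpha}{\beta}\equiv0\ \ \text{mod}\ \ p^{\min\{w(\beta),\,w(\alpha-\beta)\}}
\end{equation}
whenever $|\alpha|=N$, $\beta\leq\alpha$ and $\beta\neq0,\alpha$.

Fix $\alpha$ with $c_{\alpha}x^{\alpha}\neq0$ in $T$. Let $\alpha_j$ be its largest entry, with $p^r\leq\alpha_j<p^{r+1}$; then $r<\nu$.

If $x^{\alpha}\neq x_j^{p^r}$, take $x^{\beta}=x_j^{p^r}$. The binomial coefficient in (\ref{binom}) is a unit by Lucas's theorem, and the minimum is $w(\alpha)$. If $x^{\alpha}=x_j^{p^r}$, then $r\geq1$, and we take $x^{\beta}=x_j^{p^{r-1}}$. The binomial coefficient has valuation $1$, and the minimum is $w(\alpha)+1$. In both cases $p^{w(\alpha)}$ divides $c_{\alpha}$, a contradiction.
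\end{proof}

When the exponents are unequal, flatness is needed even for commutative groups.

\begin{example}\label{nonflat}
Consider $\Spec R[t,t^{-1},y]/(t^p-1-py)$ with the group law
$$(t_1,y_1)(t_2,y_2)=(t_1t_2,\ y_1+y_2+py_1y_2).$$
Let $G$ be the closed subgroup scheme defined by the ideal $(t-1,y)^{[p^2]}$. It is finite, connected and commutative, and $\omega_G\simeq R/p^2R\oplus R/pR$. For a point with values in $W_2(B)$, the equation $t^p=1+py$ becomes $(t_0^p,0)=(1,y_0^p)$. So $(t-1)^p$ and $y^p$ vanish in $\overline{\cO^1(G)}$, and $\widetilde{\cO^0(G)}$ has dimension at most $p^2$. The ring (\ref{ring}) for $n=0$ has dimension $p^3$.
\end{example}

\end{document}
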